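# A Blackwell Theorem for Social Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential social learning, better information can make agents worse off because it changes how much their predecessors' actions reveal. This study determines, for two states, when this cannot happen. First, we characterize the changes of private information that benefit *all* agents, in all generic decision problems and equilibria, alongside any improvement of public information. Next, we show that public information never hurts if and only if private signals satisfy an explicit monotone hazard condition. Under this condition, our order reduces to a monotone ratio version of the Blackwell order. Finally, if the log-likelihood ratio has a log-concave density, any additional independent signal, private or public, benefits everyone. In particular, more precise Gaussian signals raise the payoff of every agent.

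## 1 Introduction

A single decision maker never loses from better information, and Blackwell (1953) identified exactly what "better" means. When people also learn from one another's choices, information has a second effect: it changes what those choices reveal.

Consider physicians who decide in turn whether to adopt a treatment. A published trial informs all of them, but it also makes each rely less on her own evidence, so later physicians learn less from her choice. Bikhchandani, Hirshleifer, and Welch (1992) showed that the second effect can dominate. The survey of Bikhchandani et al. (2021, Section 2.6) calls this tendency the *principle of countervailing adjustment* and notes that more precise private signals can backfire as well.

Sato and Shimizu (2026) ask when one information structure is better than another for all agents. With finite signals, their answer is restrictive: outside trivial cases, the better structure must sometimes reveal each state conclusively. They recover the Blackwell order when signals and actions are both binary and ties are absent. As a main obstacle to further results, they point to the lack of a Blackwell ranking between the induced public beliefs. This leaves a basic question unanswered: *If every agent has a Gaussian signal, does greater precision make every agent better off?*

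We show that it does, and we answer the general question behind it: *When does better information help everyone?*

We call one information structure *robustly more socially valuable* than another if switching to it, together with any improvement of public information, benefits every agent in every equilibrium. Agents may have different preferences and any finite number of actions. We exclude only nongeneric payoffs, such as those with two identical actions. Theorem 1 characterizes this relation for all pairs of information structures. It reduces all horizons, decision problems, and equilibria to a convex separation condition on functions of one variable.

The next two results make the condition explicit. Theorem 2 shows that public information never hurts if and only if two second-order hazard rates of the private likelihood ratio are monotone. We call such structures *regular*. Theorem 3 shows that, for regular structures, the action history is Blackwell more informative at every date and in every generic problem if and only if two explicit ratios are monotone.

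Theorem 4 gives the main economic conclusion. If log-likelihood ratios have log-concave densities, then any additional conditionally independent signal, given to one agent or released publicly at any date, weakly benefits all agents. Crowding out still occurs, but it never outweighs the direct gain. Corollary 1 ranks the Gaussian, logistic, and Beta families.

Section 4 examines the scope of these results. Public information can hurt under every finite signal structure other than full or no information. With three or more states, it can hurt under every informative structure with common support.

### 1.1 Related Literature

The model is that of Banerjee (1992), Bikhchandani, Hirshleifer, and Welch (1992), and Smith and Sørensen (2000). Hann-Caruthers, Martynov, and Tamuz (2018) and Rosenberg and Vieille (2019) relate the signal distribution to the long-run speed of learning. Our comparisons hold for each agent.

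The closest study is Sato and Shimizu (2026), from which we take the question and the all-agent criterion. Their characterization uses payoff-identical copies of actions, which carry cheap talk under one structure but not under the other. We exclude such copies, while allowing continuous signals, heterogeneous preferences, and public signals. Neither relation contains the other.

Smith, Sørensen, and Tian (2021) use log-concavity of the log-likelihood ratio density to show that posteriors are monotone in the public belief and that cascades cannot start after the first period. Herrera and Hörner (2012) characterize the absence of cascades by hazard ratios. These are monotonicity properties of the belief transition. Welfare comparisons require a convexity property.

Comparing two Markov processes when one of them preserves convexity is a known method, used in option pricing by El Karoui, Jeanblanc-Picqué, and Shreve (1998) and Hobson (1998). Arieli et al. (2024) study belief transitions that preserve the Blackwell order and show that binary splits suffice to test this property. Their examples are exogenous signals and random walks. In social learning, the observed signal is an action whose informativeness depends on the current belief, and our contribution is to determine when the property survives. The tail order in Theorem 3 combines the mean residual life order with its lower-tail analogue (Shaked and Shanthikumar, 2007).

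## 2 Model

The state is $\omega\in\{L,H\}$, with an interior common prior. An information structure $\pi$ specifies distributions $\pi(\cdot|L)$ and $\pi(\cdot|H)$ on a standard Borel space. Its likelihood ratio is $\Lambda=d\pi(\cdot|H)/d\pi(\cdot|L)\in[0,\infty]$. A signal is *conclusive* if $\Lambda\in\{0,\infty\}$. We write $\pi\succsim_B\pi'$ for the Blackwell order and $\pi\otimes\zeta$ for two conditionally independent signals.

Agents $i=1,2,\dots$ act in order. In period $i$, a public signal is first drawn from $\rho_i$. Agent $i$ observes the *record*, which consists of all public signals so far and all earlier actions. She also receives a private signal from $\pi_i$. She then chooses from a finite set $A_i$ and obtains $u_i(a,\omega)$. All signals are independent conditional on the state. Agent $i$ is *uninformed* if $\pi_i$ is no information.

A *society* is a commonly known list $(\mathcal D_i,\pi_i,\rho_i)_{i\ge1}$, where $\mathcal D_i=(A_i,u_i)$. In an equilibrium, each agent maximizes her expected payoff given the others' strategies, with arbitrary tie-breaking. The *baseline model* has a common decision problem, a common structure $\pi$, and no public signals.

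A decision problem is *generic* if every action that is optimal at some belief is uniquely optimal at some belief. This excludes only a Lebesgue-null set of payoffs. The undominated actions can then be listed as $a_0,\dots,a_m$, with *cutoffs* $0<c_1<\dots<c_m<\infty$. Setting $c_0=0$ and $c_{m+1}=\infty$, action $a_j$ is optimal exactly when the likelihood ratio of the agent's total information lies in $[c_j,c_{j+1}]$.

For $y\ge0$, let $\alpha(y)=\pi(\Lambda>y|H)$ and $\beta(y)=\pi(\Lambda>y|L)$, and define

$$
C_\pi(y)=\alpha(y)-y\beta(y),\qquad P_\pi(y)=C_\pi(y)-1+y .
$$

In a binary problem with cutoff $y$, these are the normalized gains from using $\pi$ rather than always choosing $a_0$ or always choosing $a_1$, respectively. We omit the index $\pi$ when there is no ambiguity.

## 3 Results

We study the following relation.

**Definition 1.** $\pi$ is *robustly more socially valuable* than $\pi'$, denoted $\pi\succsim_R\pi'$, if the following holds. Take any two societies with the same generic decision problems such that, for each $i$,

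- $\rho_i\succsim_B\rho_i'$, and
- either $(\pi_i,\pi_i')=(\pi,\pi')$ or agent $i$ is uninformed in both.

Then every agent's payoff in every equilibrium of the first society is at least her payoff in every equilibrium of the second.

In particular, $\pi\succsim_R\pi'$ implies that all agents prefer $\pi$ in the baseline model with any generic decision problem. The statement $\pi\succsim_R\pi$ means that better public information never hurts anyone when private signals come from $\pi$.

**Proposition 1.** *The relation $\succsim_R$ implies $\succsim_B$, but the converse fails.*

The implication follows by considering agent 1. The next example rules out the converse.

**Example 1.** Let $\pi$ be a signal equal to $\pm1$, according to the state, plus Gaussian noise. Let $\pi'$ report only whether $\Lambda>1$, so its likelihood ratios are $d=\alpha(1)/\beta(1)$ and $1/d$. Give agent 1 a binary problem with cutoff $y\in(1/d,1)$. Her high action has likelihood ratio $d$ under $\pi'$, but only $\alpha(y)/\beta(y)<d$ under $\pi$. An uninformed agent 2 with a cutoff between these two numbers strictly prefers $\pi'$. ∎

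This two-agent situation turns out to be the only one we need to examine. For $K>0$, define

$$
g_K^\pi(y)=\alpha(y)-Ky\beta(y),\qquad G_K^\pi(y)=\max\{0,\;1-Ky,\;g_K^\pi(y)\}.
$$

Suppose that an agent with cutoff $y$ acts on her signal, and an uninformed observer with cutoff $Ky$ sees her action. The observer can choose $a_0$, choose $a_1$, or imitate. His normalized optimal payoff is $G_K^\pi(y)$.

**Theorem 1 (Characterization).** *$\pi\succsim_R\pi'$ if and only if, for every $K>0$, there is a convex function $\phi_K$ on $[0,\infty)$ such that*

$$
G_K^{\pi'}\le\phi_K\le G_K^{\pi}. \tag{1}
$$

*Moreover, suppose that two societies have the same generic decision problems, with $\pi_i\succsim_R\pi_i'$ and $\rho_i\succsim_B\rho_i'$ for all $i$. Then, for any equilibria, the record in the first society is Blackwell more informative in every period, and every agent is weakly better off.*

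Public information acts as a spread of the threshold $y$ that an agent applies to her private signal. A convex function in (1) therefore carries a Blackwell ranking of records from one period to the next. Additional actions only require taking a maximum over cutoffs, which preserves convexity.

The theorem directs attention to the convexity of $G_K$. The usual envelope argument gives convexity at $K=1$. It does not apply to other values of $K$, because the agent's threshold is then not optimal for the observer. The exact condition is as follows.

**Definition 2.** $\pi$ is *regular* if it is no information, or if the distribution of $\Lambda$ in state $L$ has a density $\ell$ on $(0,\infty)$ such that, up to null sets,

$$
\frac{y^2\ell(y)}{C(y)}\ \text{ is nondecreasing on }\{C>0\},\qquad
\frac{y^2\ell(y)}{P(y)}\ \text{ is nonincreasing on }\{P>0\}.
$$

Since $C''=P''=\ell$, these ratios are hazard rates in which the tail is integrated twice.

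**Theorem 2 (Public information).** *The following are equivalent:*

1. *$\pi\succsim_R\pi$.*
2. *$G_K^\pi$ is convex for every $K>0$.*
3. *$\pi$ is regular.*

*If they fail, there is a two-agent society with binary actions, where agent 1 observes $\pi$ and agent 2 is uninformed, in which releasing a binary public signal strictly hurts agent 2 in every equilibrium.*

We next ask which changes of private information are beneficial.

**Definition 3.** $\pi$ *tail dominates* $\pi'$ if $C_\pi/C_{\pi'}$ is nondecreasing on $\{C_{\pi'}>0\}$ and $P_\pi/P_{\pi'}$ is nonincreasing on $\{P_{\pi'}>0\}$.

The Blackwell order requires these ratios to be at least one. Tail dominance requires them to grow toward the respective tails. It says that, at each threshold $y$, the event $\{\Lambda>y\}$ is stronger evidence for $H$, and its complement is stronger evidence for $L$.

**Theorem 3 (Private information).** *Suppose that $\pi$ or $\pi'$ is regular. The following are equivalent:*

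1. *$\pi\succsim_R\pi'$.*
2. *In the baseline model, for every generic decision problem, period, and pair of equilibria, the action history under $\pi$ is Blackwell more informative than under $\pi'$.*
3. *$\pi$ tail dominates $\pi'$.*

Both regularity and tail dominance arise in standard models. We call $\pi$ *log-concave* if it has no conclusive signals and $\log\Lambda$ has a log-concave density $f_\pi$ in state $L$. The density in state $H$ is $e^tf_\pi(t)$, so this condition treats the two states symmetrically.

**Theorem 4 (Log-concave signals).** *If $\pi$ is log-concave, then $\pi$ is regular, and*

$$
\pi\otimes\zeta\succsim_R\pi\quad\text{for every information structure }\zeta .
$$

*Consequently, take any society with generic decision problems in which each agent is uninformed or has a log-concave signal. Adding conditionally independent signals, each either public or private to one agent, weakly raises every agent's payoff in every equilibrium.*

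The added signals need not be log-concave or continuous. The proof uses only that $\log\Lambda$ in state $L$ and $-\log\Lambda$ in state $H$ have nondecreasing hazard rates. For $K>1$, the first property makes $g_K$ convex on the whole range where it decreases. Beyond that range $g_K$ is nonpositive, so the observer has no use for imitation. Jensen's inequality then handles both public and private additions.

For improvements that are not additional signals, a simple test is available. Its hypothesis is a form of the variability order of Whitt (1985), and its proof is a standard sign-change argument.

**Proposition 2.** *Suppose that $\pi$ and $\pi'$ are log-concave and that $f_\pi/f_{\pi'}$ is U-shaped, meaning that $\{t:f_\pi(t)<\theta f_{\pi'}(t)\}$ is an interval or empty for every $\theta\ge1$. Then $\pi\succsim_R\pi'$.*

**Corollary 1.** *In the baseline model with any generic decision problem, each of the following changes makes the history Blackwell more informative in every period and weakly raises every agent's payoff:*

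1. *raising the precision of a signal equal to a state-dependent mean plus Gaussian noise;*
2. *doing the same with logistic noise;*
3. *lowering $\nu$ when private beliefs, computed from a uniform prior, have the $\mathrm{Beta}(\nu,\nu)$ distribution;*
4. *raising the number of independent draws that each agent takes from a log-concave structure.*

*In the Gaussian case, every agent gains strictly unless one action is optimal in both states.*

Logistic noise generates bounded beliefs. The ranking therefore requires neither conclusive signals nor asymptotic learning.

## 4 Alternative Environments

### 4.1 Finite Signals

By Theorem 2, a finite structure is regular only if it is full or no information. In the remaining finite cases, the harm from public information does not depend on the presence of an uninformed agent.

**Proposition 3.** *Suppose that $\pi$ is not no information and $\Lambda$ has an atom in $(0,\infty)$. Then there is a two-agent society with binary actions, where both agents observe signals from $\pi$, in which releasing a binary public signal strictly hurts agent 2.*

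Finite structures can nevertheless be ranked when they are far enough apart. For $b>1$, let $\pi^{(b)}$ be the symmetric binary structure with likelihood ratios $b$ and $1/b$.

**Proposition 4.** *For $b,d>1$, $\pi^{(b)}\succsim_R\pi^{(d)}$ if and only if $b\ge d^2$.*

Thus, one new signal must be as strong as two agreeing old signals. For example, accuracy $4/5$ is better than accuracy $2/3$ for all agents in all generic decision problems. This shows that the necessity of conclusive signals in Sato and Shimizu (2026, Corollary 1) depends on nongeneric problems.

### 4.2 Equilibrium Multiplicity

With payoff-identical actions, equilibria differ in how much cheap talk they carry. Sato and Shimizu (2026) therefore also consider a weak order, under which each equilibrium for $\pi'$ must be Pareto dominated by some equilibrium for $\pi$. They leave open a simple general sufficient condition. Our relation provides one when public randomization is available.

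**Proposition 5.** *Suppose that $\pi\succsim_R\pi'$ and $\pi'$ has no conclusive signals. Consider the baseline model with any finite decision problem, and let an independent uniform random variable be publicly observed at the start of each period. For every equilibrium under $\pi'$, there is an equilibrium under $\pi$ in which every agent is weakly better off.*

### 4.3 More Than Two States

The restriction to two states is essential for the result on public information, even with Gaussian signals.

**Proposition 6.** *Suppose that there are finitely many states, at least three, with a full-support prior. Let the distributions $\pi(\cdot|\omega)$ be mutually absolutely continuous and not all equal. Then there is a two-agent society with binary actions, where agent 1 observes $\pi$ and agent 2 is uninformed, in which releasing a binary public signal strictly hurts agent 2.*

## 5 Conclusion

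With two states, the shape of the private signal distribution determines whether information can backfire. Theorem 1 characterizes the changes that benefit everyone, and Theorems 2 and 3 give explicit conditions for public and private information. By Theorem 4, additional independent information never hurts a society with log-concave signals.

Several questions remain. Our necessity results for payoffs allow agents to have different preferences. For identical agents without public signals, tail dominance between regular structures is necessary and sufficient for ranking histories, but we show only that it is sufficient for ranking payoffs. We also assume that each agent observes the entire record. Whether greater Gaussian precision helps everyone under partial observation, or under restricted preferences with more states, is not settled here.

## Appendix A: Omitted Proofs

### A.1 Preliminaries

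We use the two-state form of Blackwell's theorem (Blackwell, 1953; Torgersen, 1991). It states that three conditions are equivalent: $\rho'$ is a garbling of $\rho$; $\rho$ yields a weakly higher optimal payoff in every decision problem; and $C_\rho\ge C_{\rho'}$. Garbling each factor separately shows that $\otimes$ preserves this order.

For any structure $\rho$, let $Y_\rho$ be the reciprocal of its likelihood ratio, and let $\mathbb E_H$ denote expectation in state $H$. Then $\mathbb E_HY_\rho\le1$ and

$$
C_\rho(\kappa)=\mathbb E_H(1-\kappa Y_\rho)^+ .
$$

Hence $C$ is continuous, convex, and nonincreasing, with $C(0)=1$ and right derivative $-\beta$.

Each $G_K$ is right-continuous with left limits and satisfies $(1-Ky)^+\le G_K(y)\le1$. We set $G_K(0-)=G_K(0)=1$. Since $g_K-(1-Ky)=P+(K-1)y(1-\beta)$ and $P\ge0$,

$$
G_K=g_K^+=\big(C-(K-1)y\beta\big)^+\qquad\text{for }K\ge1. \tag{2}
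$$

In particular, $G_1=C$.

Let $\check\pi$ be $\pi$ with the states interchanged. Direct substitution gives, for $y>0$,

$$
C_{\check\pi}(y)=yP_\pi(1/y),\qquad
1-G_K^{\check\pi}(y)=Ky\big[1-G^\pi_{1/K}\big((1/y)-\big)\big]. \tag{3}
$$

The map $\phi(y)\mapsto y\phi(1/y)$ preserves convexity and pointwise inequalities on $(0,\infty)$. So does passing between the left-continuous and right-continuous versions of a function. Thus, such claims for $K<1$ follow from the corresponding claims for $K>1$ with the states interchanged.

We call $\phi:[0,\infty)\to[0,1]$ *admissible* if it is continuous and convex. Being bounded, an admissible function is nonincreasing. Every $\phi_K$ in (1) is admissible, because it lies between $(1-Ky)^+$ and $1$.

**Lemma 1.** *If $\rho\succsim_B\rho'$ and $\phi$ is admissible, then $\mathbb E_H\phi(Y_\rho)\ge\mathbb E_H\phi(Y_{\rho'})$.*

*Proof.* Write $\phi(y)=\phi(\infty)+\int_{(0,\infty)}(s-y)^+\,d\phi'(s)$, where $d\phi'$ is a nonnegative measure. The claim follows from $\mathbb E_H(s-Y_\rho)^+=sC_\rho(1/s)$. ∎

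A *test with threshold $y$* is a possibly randomized event that occurs when $\Lambda>y$ and does not occur when $\Lambda<y$. Conditional on $\Lambda=y$, its probability is the same in both states. Its value $\Pr(\cdot|H)-Ky\Pr(\cdot|L)$ therefore lies between $g_K(y)$ and $g_K(y-)$.

Let $\eta$ be a record, viewed as an information structure, and let $\eta^+$ be that record with the next action appended. At a realization $h$ with $Y_\eta=y<\infty$, define

$$
v_\kappa(h)=\sum_a\big[\Pr(a|h,H)-\kappa y\Pr(a|h,L)\big]^+ .
$$

Then $C_{\eta^+}(\kappa)=\mathbb E_Hv_\kappa$.

**Lemma 2.** *Suppose that the agent observes $\pi$ and acts according to a nonempty finite set $T$ of cutoffs, with any tie-breaking. Then $v_\kappa(h)=\max_{c\in T}\gamma_c$, where $\gamma_c$ lies between $G^\pi_{\kappa/c}(cy)$ and $G^\pi_{\kappa/c}(cy-)$.*

*Proof.* If $y=0$, both sides equal one. Otherwise, the likelihood ratio of $(h,a_j)$ lies in $[c_j,c_{j+1}]$. The bracketed terms in $v_\kappa$ thus change sign at most once in $j$, from negative to positive. Hence $v_\kappa$ is the largest sum of these terms over a terminal segment of $(a_0,\dots,a_m)$. The empty segment gives $0$, and the full segment gives $1-\kappa y$. For $j\ge1$, choosing from $\{a_j,\dots,a_m\}$ is a test with threshold $c_jy$, evaluated at $K=\kappa/c_j$. ∎

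### A.2 Proof of Theorem 1

*Sufficiency.* Take two societies with the same generic decision problems. Suppose that $\rho_i\succsim_B\rho_i'$ and that $(\pi_i,\pi_i')$ satisfies (1) for each $i$. A pair of uninformative structures satisfies (1) with $\phi_K(y)=(1-Ky)^+$.

Fix any equilibria, and let $\eta_i$ and $\eta_i'$ be the records seen by agent $i$. We show by induction that $\eta_i\succsim_B\eta_i'$. For $i=1$, this is $\rho_1\succsim_B\rho_1'$.

Assume the claim for $i$, and let $T$ be the set of cutoffs of $\mathcal D_i$. If $T$ is empty, the action is constant and adds no information. Otherwise, fix $\kappa>0$ and use the functions in (1) for agent $i$ to define

$$
\phi(y)=\max_{c\in T}\phi_{\kappa/c}(cy).
$$

This function is admissible. By continuity, (1) also holds for the left limits of $G_K^{\pi_i}$ and $G_K^{\pi_i'}$. Lemmas 1 and 2 then give

$$
C_{\eta_i^+}(\kappa)\ge\mathbb E_H\phi(Y_{\eta_i})\ge\mathbb E_H\phi(Y_{\eta_i'})\ge C_{(\eta_i')^+}(\kappa).
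$$

Thus $\eta_i^+\succsim_B(\eta_i')^+$. Since $\eta_{i+1}=\eta_i^+\otimes\rho_{i+1}$, the induction is complete.

At $K=1$, (1) gives $\pi_i\succsim_B\pi_i'$. Therefore $\eta_i\otimes\pi_i\succsim_B\eta_i'\otimes\pi_i'$, and agent $i$ is weakly better off.

*Necessity.* Suppose that (1) fails for some $K$. The largest convex minorant of $G_K^\pi$ is the infimum of its two-point convex combinations, and it lies strictly below $G_K^{\pi'}$ somewhere. Hence there are $y_1,y_2\ge0$, $\theta\in[0,1]$, and $y_0=\theta y_1+(1-\theta)y_2>0$ such that

$$
\theta G_K^\pi(y_1)+(1-\theta)G_K^\pi(y_2)<G_K^{\pi'}(y_0). \tag{4}
$$

By right-continuity, we can multiply the three points by a common factor slightly above one, preserving (4), so that no positive one is an atom of either likelihood ratio.

Let $\rho_1'$ be no information. Let $\rho_1$ have two realizations, with probabilities $(\theta,1-\theta)$ in state $H$ and $(\theta y_1/y_0,\,(1-\theta)y_2/y_0)$ in state $L$. There are no other public signals. Agent 1 is informed and has the single cutoff $y_0$, so she is almost surely not indifferent. Agent 2 is uninformed and has the single cutoff $Ky_0$.

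By Lemma 2, agent 2's normalized payoffs in the two societies are the two sides of (4), in every equilibrium. Thus $\pi\succsim_R\pi'$ fails.

The second statement of the theorem now follows from the sufficiency argument. ∎

### A.3 Proof of Theorem 2

The main step is the following lemma. Let $\bar y=\sup\{y:C(y)>0\}$, which may be infinite.

**Lemma 3.** *$G_K$ is convex for every $K>1$ if and only if the distribution of $\Lambda$ in state $L$ has a density $\ell$ on $(0,\bar y)$ for which $\lambda(y)=y^2\ell(y)/C(y)$ is nondecreasing.*

*Proof.* Write $k=K-1>0$ and $g=g_K=C-ky\beta$. Suppose for the moment that a density $\ell$ exists on $(0,\bar y)$ and is locally of bounded variation. Then, almost everywhere,

$$
g'=-(1+k)\beta+ky\ell=-(1+k)\beta+k\lambda C/y. \tag{5}
$$

We differentiate again in the sense of measures, using $\beta'=-\lambda C/y^2$ and $C'=-\beta$:

$$
dg'=\frac{\lambda\,g}{y^2}\,dy+\frac{kC}{y}\,d\lambda. \tag{6}
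$$

*Sufficiency.* If $\lambda$ is nondecreasing, then $\ell$ is locally of bounded variation. By (6), $g$ is convex on every open interval where it is positive. The function $G_K=g^+$ is continuous on $[0,\bar y)$. Since $0\le G_K\le C$, it is continuous on all of $[0,\infty)$.

A continuous nonnegative function that is locally convex wherever it is positive is convex. Otherwise it exceeds some chord. At the largest point where the excess is maximal, the function is positive, and local convexity is violated.

*Necessity.* Suppose that $G_K$ is convex for all $K>1$. Near any point of $(0,\bar y)$, we have $g>0$ for sufficiently small $k$. There $g=G_K$ is convex, so $\beta=(C-g)/(ky)$ is locally Lipschitz. Thus a density $\ell=-\beta'$ exists, and (5) holds almost everywhere. Since $g'$ is monotone there, $\ell$ has a right-continuous version that is locally of bounded variation. Identity (6) therefore holds on $(0,\bar y)$ for every $k>0$.

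Let $e(y)=y\beta(y)/C(y)$. This function is continuous, and $g=C(1-ke)$. Fix a compact interval $I\subset(0,\bar y)$. If $1/k>\max_Ie$, then $g$ is positive, and hence convex, on a neighborhood of $I$. By (6),

$$
d\lambda\ge-\frac{\lambda}{y}\Big(\frac1k-e\Big)\,dy\quad\text{on }I.
$$

Letting $1/k$ decrease to $\max_Ie$ gives

$$
d\lambda\ge-\Big(\max_Ie-\min_Ie\Big)\frac{\lambda}{y}\,dy\quad\text{on }I.
$$

Now take $0<y_1<y_2<\bar y$ and $\varepsilon>0$. Divide $[y_1,y_2]$ into intervals on which $e$ varies by at most $\varepsilon$. Summing over them yields

$$
\lambda(y_2)-\lambda(y_1)\ge-\varepsilon\int_{y_1}^{y_2}\frac{\lambda(y)}y\,dy .
$$

Since $\varepsilon$ is arbitrary, $\lambda$ is nondecreasing. ∎

*Proof of Theorem 2.* Theorem 1 and its proof, with $\pi'=\pi$, give the equivalence of statements 1 and 2 and the two-agent example. If $\pi$ is no information, then $G_K=(1-Ky)^+$ is convex.

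Otherwise, let $\underline y=\inf\{y:P(y)>0\}$. Since $C(1)=P(1)>0$, we have $\underline y<1<\bar y$. By (3), $y^2C_{\check\pi}''(y)/C_{\check\pi}(y)$ equals $x^2P''(x)/P(x)$ at $x=1/y$. Applying Lemma 3 to $\check\pi$ therefore shows that $G_K$ is convex for all $K<1$ if and only if a density exists on $(\underline y,\infty)$ with $y^2\ell/P$ nonincreasing. The intervals $(0,\bar y)$ and $(\underline y,\infty)$ cover $(0,\infty)$, and $G_1=C$ is always convex. Thus statements 2 and 3 are equivalent. ∎

### A.4 Proof of Theorem 3

**Lemma 4.** *$\pi$ tail dominates $\pi'$ if and only if $G_K^\pi\ge G_K^{\pi'}$ for all $K>0$.*

*Proof.* Fix $y>0$. By (2), $G_K^\pi(y)\ge G_K^{\pi'}(y)$ for all $K\ge1$ if and only if either $C_{\pi'}(y)=0$ or

$$
C_\pi(y)\ge C_{\pi'}(y)>0\quad\text{and}\quad
\frac{\beta_\pi(y)}{C_\pi(y)}\le\frac{\beta_{\pi'}(y)}{C_{\pi'}(y)}.
$$

The right derivative of $\log C$ is $-\beta/C$, and $C_\pi(0)=C_{\pi'}(0)=1$. Hence this condition holds for all $y$ if and only if $C_\pi/C_{\pi'}$ is nondecreasing on $\{C_{\pi'}>0\}$. By (3), the inequalities for $K\le1$ correspond to the condition on $P_\pi/P_{\pi'}$. ∎

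*Proof of Theorem 3.* Statement 1 implies statement 2 by Theorem 1.

Assume statement 2. Take the binary problem with cutoff $y$, with ties broken toward $a_0$. The first action, viewed as an information structure, has $C(Ky)$ equal to $G_K(y)$. Thus $G_K^\pi\ge G_K^{\pi'}$ for all $K$, and Lemma 4 gives statement 3.

Assume statement 3. By Lemma 4 and Theorem 2, (1) holds with $\phi_K$ equal to the function $G_K$ of whichever structure is regular. This gives statement 1. ∎

### A.5 Proofs of Theorem 4, Proposition 2, and Corollary 1

*Proof of Theorem 4.* Fix $K>1$, and write $g=g_K^\pi$ and $f=f_\pi$. The function $g$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. It vanishes on $[\bar y,\infty)$ if $\bar y$ is finite. In all cases $g(\infty)=0$, because $y\beta(y)\le\alpha(y)\to0$.

For $0<y<\bar y$, let $r(y)=f(\log y)/\beta(y)$ be the hazard rate of $\log\Lambda$ in state $L$. It is zero below the support. Within the support, with $t=\log y$,

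$$
\frac1{r(y)}=\int_0^\infty\frac{f(t+s)}{f(t)}\,ds .
$$

Log-concavity thus makes $r$ nondecreasing. Integrability of $f$ then gives $r(0+)=0$. By (5),

$$
-g'(y)=\beta(y)\,\big[K-(K-1)r(y)\big].
$$

Let $y^*=\sup\{y<\bar y:(K-1)r(y)<K\}\in(0,\infty]$. On $(0,y^*)$, both factors are positive and nonincreasing, so $g$ is decreasing and convex. On $[y^*,\infty)$, $g$ is nondecreasing with limit zero, so it is nonpositive.

Define $\psi(y)=g(\min\{y,y^*\})$. Then $\psi$ is convex and nonincreasing, with

$$
\psi\le g\qquad\text{and}\qquad\psi^+=g^+=G_K^\pi .
$$

In particular, $G_K^\pi$ is convex.

Now take any $\zeta$. Conditioning on its signal, the likelihood ratio of $\pi\otimes\zeta$ exceeds $y>0$ with probability $\mathbb E_H\alpha(yY_\zeta)$ in state $H$ and $\mathbb E_H[Y_\zeta\beta(yY_\zeta)]$ in state $L$. By Jensen's inequality and $\mathbb E_HY_\zeta\le1$,

$$
g_K^{\pi\otimes\zeta}(y)=\mathbb E_Hg(yY_\zeta)\ge\mathbb E_H\psi(yY_\zeta)\ge\psi(y\,\mathbb E_HY_\zeta)\ge\psi(y).
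$$

Taking positive parts gives $G_K^{\pi\otimes\zeta}\ge G_K^\pi$.

Since $\check\pi$ is also log-concave, (3) extends both conclusions to $K<1$. At $K=1$, they follow from the convexity of $C$ and Blackwell's theorem. Theorem 2 now shows that $\pi$ is regular, and (1) holds for $(\pi\otimes\zeta,\pi)$ with $\phi_K=G_K^\pi$.

Finally, every structure dominates no information, with $\phi_K(y)=(1-Ky)^+$. The statement about societies follows from Theorem 1. ∎

*Proof of Proposition 2.* Fix $\theta\ge1$ and let $D=C_\pi-\theta C_{\pi'}$. Then $D'=\theta\beta_{\pi'}-\beta_\pi$, with $D'(0)=\theta-1\ge0$ and $D'(\infty)=D(\infty)=0$.

By hypothesis, $D'$ is nondecreasing, then nonincreasing, then nondecreasing, where some pieces may be empty. It is nonnegative on the first piece and nonpositive on the last. Hence $D$ first rises and then falls. It follows that $D(y_2)\ge\min\{D(y_1),0\}$ whenever $y_2>y_1$.

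Taking $\theta=1$ and $y_1=0$ gives $C_\pi\ge C_{\pi'}$. Taking $\theta=C_\pi(y_1)/C_{\pi'}(y_1)$ then shows that this ratio is nondecreasing. The hypothesis is unchanged when the states are interchanged, so $\pi$ tail dominates $\pi'$. Theorems 3 and 4 complete the proof. ∎

*Proof of Corollary 1.* By Theorem 1, it suffices to verify $\succsim_R$ in each case.

For Gaussian noise, $\log\Lambda$ is Gaussian. A signal of precision $\tau>\tau'$ is equivalent to two independent signals of precisions $\tau'$ and $\tau-\tau'$, so Theorem 4 applies. It also applies to additional draws, because convolution preserves log-concavity.

For logistic noise, normalize the scale to one and the means to $0$ and $\Delta>0$. Greater precision then means larger $\Delta$. For a signal $s$, let $U=e^s/(1+e^s)$, which is uniform in state $L$. Direct calculation gives $\Lambda^{-1/2}=e^{\Delta/2}(1-U)+e^{-\Delta/2}U$. Thus $f(t)\propto e^{-t/2}$ on $[-\Delta,\Delta]$, and Proposition 2 applies.

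For Beta beliefs, $f(t)\propto e^{\nu t}/(1+e^t)^{2\nu+1}$, which is log-concave. For $\nu<\nu'$, the density ratio is proportional to $\cosh(t/2)^{2(\nu'-\nu)}$, and Proposition 2 applies again.

It remains to prove strictness for Gaussian noise. Write $\pi=\pi'\otimes\zeta$. Since $C_{\pi'}$ is strictly convex and $Y_\zeta$ is nondegenerate with mean one, $C_\pi(y)=\mathbb E_HC_{\pi'}(yY_\zeta)>C_{\pi'}(y)$ for all $y>0$. As $0<Y_{\eta_i'}<\infty$, for every $c>0$,

$$
C_{\eta_i\otimes\pi}(c)\ge C_{\eta_i'\otimes\pi}(c)=\mathbb E_HC_\pi(cY_{\eta_i'})>C_{\eta_i'\otimes\pi'}(c).
$$

The optimal payoff from information $\rho$ is a constant plus $\sum_jw_jC_\rho(c_j)$, where $w_j=\Pr(H)[u(a_j,H)-u(a_{j-1},H)]>0$. The gain is therefore strict whenever there is at least one cutoff. ∎

### A.6 Proofs of Propositions 3 and 4

*Proof of Proposition 3.* Let $y_0$ be the atom. Let $\xi_y$ report whether $\Lambda>y$, and let $\xi^-$ report whether $\Lambda\ge y_0$.

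The structures $\xi_{y_0}$ and $\xi^-$ are not Blackwell equivalent. If $\alpha(y_0)>0$, adding the atom strictly lowers the likelihood ratio of the high report. If $\alpha(y_0)=0$, then $y_0>1$, and only $\xi^-$ is informative.

The transform $M_\rho(s)=\mathbb E_L\Lambda_\rho^s$, for $s\in(0,1)$, determines the distribution of the likelihood ratio by uniqueness of Laplace transforms. It is multiplicative under $\otimes$, and $M_\pi>0$. Thus $\xi_{y_0}\otimes\pi$ and $\xi^-\otimes\pi$ are not equivalent, and their functions $C$ differ at some point $Ky_0>0$.

Define $W(y)=C_{\xi_y\otimes\pi}(Ky)$. It depends continuously on $(y,\alpha(y),\beta(y))$. Hence it is right-continuous and jumps at $y_0$, so it is not convex on $(0,\infty)$. If both agents observe $\pi$ and have cutoffs $c$ and $Kc$, agent 2's normalized payoff is $\mathbb E_HW(cY_{\rho_1})$ when agent 1 faces no ties. The construction in the necessity part of Theorem 1, with $W$ in place of both functions $G_K$, completes the proof. ∎

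*Proof of Proposition 4.* By symmetry and (3), we need only consider $K\ge1$. In this case,

$$
G_K^{(b)}(y)=\begin{cases}(1-Ky)^+&\text{if }y<1/b,\\[2pt] (b-Ky)^+/(1+b)&\text{if }y\ge1/b.\end{cases}
$$

Suppose that $b<d^2$, and take $K=b$. Then $G_K^{(b)}$ tends to zero as $y\uparrow1/b$, so every admissible minorant vanishes on $[1/b,\infty)$. However, $G_K^{(d)}$ is positive at $\max\{1/b,1/d\}$. Thus (1) fails.

Suppose that $b\ge d^2$. If $K\ge d^2$, then $G_K^{(d)}=(1-Ky)^+$, which serves as $\phi_K$. If $1\le K<d^2$, let $q$ be the affine function through $(1/b,\,1-K/b)$ and $(b/K,\,0)$, and set

$$
\phi_K(y)=\max\{0,\;1-Ky,\;q(y)\}.
$$

We have $q(y)\le1-Ky$ for $y\le1/b$, with the reverse inequality for $y\ge1/b$. On $[1/b,b/K]$, the function $G_K^{(b)}$ is affine and is at least $q$ at both endpoints. Beyond $b/K$, $q$ is negative. Hence $\phi_K\le G_K^{(b)}$.

For the other inequality, it suffices to check $G_K^{(d)}\le q$ at the endpoints of $[1/d,d/K]$. At $d/K$, the left side is zero and $q\ge0$. At $1/d$, we use $1/d^2\ge1/b$ and $1\le b/K$:

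$$
q(1/d)=\frac d{1+d}\,q(1/d^2)+\frac1{1+d}\,q(1)\ge\frac d{1+d}\Big(1-\frac K{d^2}\Big)=G_K^{(d)}(1/d).
$$

Thus (1) holds. ∎

### A.7 Proof of Proposition 5

Let $T_0\subset(0,\infty)$ be the set of likelihood ratios at which the agent's value function has a kink. These points divide $(0,\infty)$ into open intervals, and within each interval the optimal actions are payoff-identical. Call a set $T\supseteq T_0$ *feasible* if it adds at most $n-1$ points inside each interval that has $n$ optimal actions. Given a feasible $T$, an agent can act optimally while using $T$ as her cutoffs.

Fix an equilibrium under $\pi'$ and a realization $h$ of its record, with $Y=y\in(0,\infty)$. We first construct a feasible set $T(h)$ such that, for all $\kappa>0$,

$$
v_\kappa(h)\le\Phi_{h,\kappa}(y),\quad\text{where}\quad
\Phi_{h,\kappa}(x)=\max\Big\{(1-\kappa x)^+,\ \max_{c\in T(h)}\phi_{\kappa/c}(cx)\Big\}. \tag{7}
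$$

List the actions used at $h$ in the order of the intervals or single points on which they are optimal. Order those sharing an interval by the likelihood ratios they induce. The induced ratios are then nondecreasing along the list, so $v_\kappa(h)$ is attained by a terminal segment $U$. The empty and full segments satisfy the bound in (7). For the others, there are two cases.

If $U$ does not separate two actions sharing a nondegenerate interval, choosing from $U$ is a test with threshold $cy$ for some $c\in T_0$.

Otherwise, the Neyman–Pearson lemma gives a test with the same probability as $U$ in state $L$ and at least the same probability in state $H$. Its threshold can be written as $cy$, with $c\in(0,\infty)$ in the closure of the shared interval. Let $T(h)$ consist of $T_0$ and all these points $c$. This set is feasible, and it can be chosen measurably because the thresholds are quantiles.

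In both cases, (1) bounds the value of $U$ by $\phi_{\kappa/c}(cy)$. This proves (7).

We now construct the equilibrium under $\pi$ by induction. Suppose that $\eta_i\succsim_B\eta_i'$. Use the public random variable of period $i$ to garble the record into a variable $\tilde h$ that has the distribution of $\eta_i'$ in each state. Let agent $i$ use the cutoffs $T(\tilde h)$. A change of measure gives $\mathbb E_H[Y_{\eta_i}\mid\tilde h]\le Y_{\eta_i'}(\tilde h)$. Each $\Phi_{h,\kappa}$ is admissible, so Lemma 2, (1), Jensen's inequality, and (7) give

$$
C_{\eta_i^+}(\kappa)\ge\mathbb E_H\Phi_{\tilde h,\kappa}(Y_{\eta_i})
\ge\mathbb E_H\Phi_{\tilde h,\kappa}\big(Y_{\eta_i'}(\tilde h)\big)\ge C_{(\eta_i')^+}(\kappa).
$$

The records are thus ranked in every period. Since $\pi\succsim_B\pi'$, so are the payoffs. ∎

### A.8 Proof of Proposition 6

Choose states $H$ and $L$ with different signal distributions, and a third state $M$. Payoffs are zero in all other states. If the restriction of $\pi$ to $\{L,H\}$ is not regular, we set payoffs in $M$ to zero as well and apply Theorem 2.

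Otherwise, $\Lambda$ is atomless and lies in $(\underline y,\bar y)$ almost surely in every state. Let $\gamma(y)=\pi(\Lambda>y|M)$, and choose $[y_1,y_2]\subset(\underline y,\bar y)$ with $\gamma(y_1)>\gamma(y_2)$.

Action $a_0$ pays zero to both agents. The prior-weighted payoffs of $a_1$ in states $(H,L,M)$ are $(1,-y,0)$ for agent 1 and $(1,-y,z)$ for agent 2. Agent 1 chooses $a_1$ when $\Lambda>y$. For $y\in[y_1,y_2]$ and $0<z<P(y_1)$, agent 2 obtains

$$
V(y,z)=\big[C(y)+z\gamma(y)\big]^++\big[z(1-\gamma(y))-P(y)\big]^+=C(y)+z\gamma(y).
$$

Suppose that $(y,z)$ is the midpoint of two points $(y_\pm,z_\pm)$ in this rectangle. Consider a binary public signal with probabilities $1/2$ in state $H$, $y_\pm/(2y)$ in state $L$, and $z_\pm/(2z)$ in state $M$. It changes agent 2's payoff to $[V(y_+,z_+)+V(y_-,z_-)]/2$. If public signals never hurt, $V$ is therefore midpoint convex.

Assume this, and let $\bar z=P(y_1)/2$ and $\psi=V(\cdot,\bar z)$. Then $\psi$ is continuous and convex. Applying midpoint convexity to $(y-\varepsilon,\bar z/2)$ and $(y+\varepsilon,3\bar z/2)$ gives

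$$
\frac{\bar z}2\big[\gamma(y-\varepsilon)-\gamma(y+\varepsilon)\big]\le\psi(y-\varepsilon)+\psi(y+\varepsilon)-2\psi(y).
$$

Sum this inequality over a partition of $[y_1,y_2]$ into intervals of length $2\varepsilon$. On the right, add the remaining second differences of $\psi$ on the grid of mesh $\varepsilon$, which are nonnegative. Both sides telescope:

$$
\frac{\bar z}2\big[\gamma(y_1)-\gamma(y_2)\big]\le\big[\psi(y_2)-\psi(y_2-\varepsilon)\big]-\big[\psi(y_1+\varepsilon)-\psi(y_1)\big].
$$

The right side tends to zero as $\varepsilon\to0$, contradicting $\gamma(y_1)>\gamma(y_2)$. ∎
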